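# A short proof of the saturation theorem for random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diskin, Hoshen, Korándi, Sudakov and Zhukovskii determined the weak saturation number of cliques in the dense random hypergraph exactly, and the saturation number asymptotically. We give a short, self-contained proof of both results for all $2\le r<s$. For weak saturation, one induction on links in a simplicial complex replaces their system of cores. For saturation, we fix an auxiliary graph before exposing the random hypergraph, and then a first-moment calculation suffices. This also gives a smaller error term.

## 1. Introduction

We identify an $r$-uniform hypergraph, or *$r$-graph*, with its edge set. The complete $r$-graph on $s$ vertices is $K_s^r$. The random $r$-graph $G^r(n,p)$ contains each $r$-subset of $[n]$ independently with probability $p$. An event holds *whp* if its probability tends to $1$ as $n\to\infty$.

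Let $H\subseteq G$ be $K_s^r$-free. Then $H$ is *saturated* in $G$ if adding any edge of $G\setminus H$ creates a copy of $K_s^r$. It is *weakly saturated* in $G$ if the edges of $G\setminus H$ can be added one at a time so that each creates a new copy of $K_s^r$. The minimum sizes of such subhypergraphs are $\operatorname{sat}(G,K_s^r)$ and $\operatorname{wsat}(G,K_s^r)$.

Throughout, $2\le r<s$ and $0<p<1$ are fixed, and
$$
\ell=s-r,\qquad q=p^{r-1},\qquad L=\log_{1/(1-q)}n,\qquad N=\binom n{r-1}.
$$
Thus $(1-q)^L=1/n$. We give a new proof of the following theorem.

**Theorem 1** (Diskin, Hoshen, Korándi, Sudakov and Zhukovskii [5]). *Whp,*

(a) $\operatorname{wsat}(G^r(n,p),K_s^r)=\operatorname{wsat}(K_n^r,K_s^r)$;

(b) $\operatorname{sat}(G^r(n,p),K_s^r)=(1+o(1))NL$.

### Previous work

For the complete host $K_n^r$, both numbers equal $\binom nr-\binom{n-\ell}r$. This is due to Bollobás [3] for saturation, and to Lovász [13], Frankl [9], Kalai [10] and Alon [1] for weak saturation. Korándi and Sudakov [11] proved Theorem 1 for $r=2$. To our knowledge, the proof in [5] is the only previous proof for general $r$ and $s$. Nearly all of its work lies in the two upper bounds.

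For (a), that proof assigns "cores" to certain sets of fewer than $r$ vertices, subject to compatibility conditions along all chains of subsets. It builds a hypergraph from three types of edges, proves an extension property of the cores, and recovers the missing edges by two further inductions.

For (b), it finds suitable $K_{\ell+1}^r$-free subhypergraphs inside the random hypergraph. This requires a hypergraph version of a theorem of Krivelevich [12], several forms of Janson's inequality, and a bound on rooted clique counts obtained from moments of logarithmic order.

### What is new

We give simpler proofs of both upper bounds. They treat all $2\le r<s$ at once and yield the following more precise statements.

**Theorem 2.** *Let $k=(r+1)(\ell+1)$ and let $G$ be an $r$-graph on $[n]$. Suppose that for every set $X$ of at most $k$ vertices there is a vertex $v\notin X$ such that $T\cup\{v\}\in G$ for all $(r-1)$-subsets $T$ of $X$. Then*
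$$
\operatorname{wsat}(G,K_s^r)=\binom nr-\binom{n-\ell}r .
$$

**Theorem 3.** *Whp,*
$$
N\bigl(L-O(\log L)\bigr)\le \operatorname{sat}(G^r(n,p),K_s^r)\le N\bigl(L+4L^{1-1/(9\ell)}\bigr).
$$

Theorem 3 implies Theorem 1(b). The hypothesis of Theorem 2 holds for $K_n^r$ when $n>k$. It fails for $G^r(n,p)$ with probability at most
$$
(n+1)^k\Bigl(1-p^{\binom k{r-1}}\Bigr)^{n-k}=o(1).
$$
So Theorem 2 implies Theorem 1(a), and does so even for $p\ge n^{-c}$ with any fixed $c<1/\binom{k}{r-1}$.

The upper bound in Theorem 2 comes from a single short induction, Lemma 4. We express the number of edges that can be recovered as a coefficient of a power series. This coefficient is additive when a complex is split into pieces, so choices made in different pieces need not be compatible.

The upper bound in Theorem 3 keeps the scheme of [11] and [5], with three small vertex sets and a division into good and bad sets. The new point is that no structure has to be found inside the random hypergraph. One ordinary graph, fixed in advance, both excludes copies of $K_s^r$ and makes the relevant events independent. This removes the Krivelevich-type theorem, Janson's inequalities and the high-moment estimate. The relative error in the upper bound becomes a negative power of $\log n$, whereas the earlier constructions give a negative power of $\log\log n$.

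The two lower-bound arguments are known, and we include them for completeness. The only probabilistic tools we use are the union bound, Markov's inequality and Chernoff's bound: if $Z$ is binomial with mean $\mu>0$ and $0\le t\le\mu$, then $\mathbb P(|Z-\mu|\ge t)\le2e^{-t^2/(3\mu)}$. Implicit constants may depend on $r,s,p$.

## 2. Weak saturation

A *complex* on a finite set $V$ is a family $\Delta$ of subsets of $V$, called *faces*, that contains $\varnothing$ and is closed under taking subsets. We do not require every singleton to be a face.

A vertex $v\in V\setminus X$ *extends* a set $X\subseteq V$ if $F\cup\{v\}$ is a face for every face $F\subseteq X$. The complex is *$k$-extendable* if every set of at most $k$ vertices is extended by some vertex.

For $d\ge0$, a *$d$-sequence* in $\Delta$ is a sequence of pairs of faces $(e_1,Q_1),\dots,(e_m,Q_m)$ such that
$$
|e_i|=d,\qquad |Q_i|=d+\ell,\qquad e_i\subseteq Q_i,\qquad e_j\not\subseteq Q_i\quad\text{for } j>i .
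$$
Finally, put
$$
f_\Delta(x)=\sum_{F\in\Delta}x^{|F|},\qquad h_d(\Delta)=[x^d]\,\frac{f_\Delta(x)}{(1+x)^\ell},
$$
where $[x^d]$ denotes the coefficient of $x^d$ in a formal power series.

Extendability is a variant of the ample and conic conditions of Even-Zohar, Farber and Mead [8] and Barmak [2]. The quotient $f_\Delta/(1+x)^\ell$ appears in Stanley's work on acyclic complexes [15]. Splitting a complex into a deletion and a link is a standard technique. Other connections between weak saturation and simplicial complexes appear in [4, 16].

**Lemma 4.** *For every $d\ge0$, every $(d+1)(\ell+1)$-extendable complex $\Delta$ has a $d$-sequence of length $h_d(\Delta)$.*

*Proof.* We use strong induction on $d$. For $d=0$ the argument below makes no appeal to the induction hypothesis.

Starting from $\varnothing$ and extending $\ell$ times gives a face $C$ of size $\ell$. Let
$$
\Delta_0=\{F: F\cup C\in\Delta\}.
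$$
Let $\sigma_1,\dots,\sigma_t$ be the inclusion-minimal members of $\Delta\setminus\Delta_0$, in any order. They are nonempty. Let $\Delta_i$ consist of the faces of $\Delta$ that contain no $\sigma_j$ with $j>i$. For $i=0$ this agrees with the definition above, and we get complexes $\Delta_0\subseteq\dots\subseteq\Delta_t=\Delta$. Define the links
$$
\Lambda_0=\{F\subseteq V\setminus C:F\cup C\in\Delta\},\qquad
\Lambda_i=\{F\subseteq V\setminus\sigma_i:F\cup\sigma_i\in\Delta_i\}\quad(i\ge1).
$$
These are complexes on $V\setminus C$ and $V\setminus\sigma_i$, respectively.

The faces of $\Delta_0$ are the unions of a face of $\Lambda_0$ and a subset of $C$. The members of $\Delta_i\setminus\Delta_{i-1}$ are the sets $F\cup\sigma_i$ with $F\in\Lambda_i$. Hence
$$
f_\Delta=(1+x)^\ell f_{\Lambda_0}+\sum_{i=1}^t x^{|\sigma_i|}f_{\Lambda_i},
$$
and so
$$
h_d(\Delta)=[x^d]f_{\Lambda_0}+\sum_{i:\,|\sigma_i|\le d}h_{d-|\sigma_i|}(\Lambda_i).\tag{1}
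$$

We claim that if $|\sigma_i|\le d$, then $\Lambda_i$ is $(d-|\sigma_i|+1)(\ell+1)$-extendable. Let $X\subseteq V\setminus\sigma_i$ have at most this many vertices. Since $|\sigma_i|\ge1$, the set $Y=X\cup\sigma_i\cup C$ has at most $(d+1)(\ell+1)$ vertices. Choose $v$ extending $Y$ in $\Delta$.

If $F\subseteq X$ is a face of $\Lambda_i$, then $F\cup\sigma_i\cup\{v\}\in\Delta$. Suppose that this face contains some $\sigma_j$ with $j>i$. As $F\cup\sigma_i\in\Delta_i$, we have $v\in\sigma_j$. By minimality of $\sigma_j$, the set $(\sigma_j\setminus\{v\})\cup C$ is a face, and it lies in $Y$. Adding $v$ gives $\sigma_j\cup C\in\Delta$, contrary to $\sigma_j\notin\Delta_0$. Thus $F\cup\{v\}\in\Lambda_i$, which proves the claim.

We now build the sequence in blocks. Block $0$ lists, in any order, the pairs $(e,e\cup C)$ with $e\in\Lambda_0$ and $|e|=d$. For each $i\ge1$ with $|\sigma_i|\le d$, induction gives a $(d-|\sigma_i|)$-sequence in $\Lambda_i$ of length $h_{d-|\sigma_i|}(\Lambda_i)$. Adding $\sigma_i$ to all its sets gives block $i$.

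Each block is a $d$-sequence. The sets in block $i$ belong to $\Delta_i$, while those in later blocks do not. Since $\Delta_i$ is closed under taking subsets, no set in block $i$ contains a set from a later block. So the concatenation of the blocks is a $d$-sequence, and by (1) its length is $h_d(\Delta)$. ∎

**Proof of Theorem 2.** Let $\Delta$ consist of the subsets of $[n]$ all of whose $r$-subsets are edges of $G$. Let $M$ be the maximum length of an $r$-sequence in $\Delta$. Then
$$
\operatorname{wsat}(G,K_s^r)=|G|-M.\tag{2}
$$
Indeed, an $r$-sequence is exactly a way to add edges $e_1,\dots,e_m$ back to $H=G\setminus\{e_1,\dots,e_m\}$ so that $e_i$ completes a copy of $K_s^r$ on $Q_i$. If $m=M$, then $H$ is also $K_s^r$-free. Otherwise, a copy of $K_s^r$ in $H$ and one of its edges could be placed at the start of the sequence.

*Upper bound.* By hypothesis, $\Delta$ is $(r+1)(\ell+1)$-extendable. Let $b=\binom nr-|G|$ be the number of non-edges. Every set of fewer than $r$ vertices is a face, so
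$$
f_\Delta(x)\equiv(1+x)^n-bx^r\pmod{x^{r+1}}.
$$
Lemma 4 gives $M\ge h_r(\Delta)=\binom{n-\ell}r-b$. By (2), this is the required upper bound.

*Lower bound.* We use the reduction to the complete host from [11, 5], followed by the classical exterior algebra argument (see [13, 9, 10, 1]).

For each non-edge $e$, applying the hypothesis $\ell$ times gives an $s$-set $Q\supseteq e$ whose only non-edge is $e$. Append these $b$ pairs $(e,Q)$ to a longest $r$-sequence in $\Delta$. The result is an $r$-sequence $(e_i,Q_i)$ of length $M+b$ in the complex of all subsets of $[n]$.

Choose $z_1,\dots,z_n\in\mathbb R^{n-\ell}$ so that any $n-\ell$ of them are linearly independent, and put
$$
\omega_i=\bigwedge_{v\in e_i}z_v,\qquad \eta_i=\bigwedge_{v\notin Q_i}z_v .
$$
Then $\omega_i\wedge\eta_i\ne0$, because it has $r+n-s=n-\ell$ distinct factors. For $j>i$ we have $\omega_j\wedge\eta_i=0$, because $e_j\not\subseteq Q_i$ gives a repeated factor. Hence the $\omega_i$ are linearly independent in $\bigwedge^r\mathbb R^{n-\ell}$, and $M+b\le\binom{n-\ell}r$. By (2), this is the required lower bound. ∎

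## 3. Saturation: the upper bound

From now on $G=G^r(n,p)$ and $n$ is large.

### 3.1. A fixed graph

The following lemma is an instance of the deletion argument of Erdős and Hajnal [6]. It produces graphs of the kind studied by Erdős and Rogers [7]. The idea of building such graphs from set systems without short cycles is also classical; see Nešetřil and Rödl [14]. Entries of a list are counted with multiplicity, which matters only when $\ell=1$.

**Lemma 5.** *For every large $a$ there is a list $\mathcal K$ of $\ell$-subsets of $[a]$ such that:*

(i) *any two entries share at most one vertex;*

(ii) *the graph that joins two vertices whenever they lie in a common entry has no clique on $\ell+1$ vertices;*

(iii) *every set of at least $u:=a^{1-1/(8\ell)}$ vertices contains at least $a^{9/8}/3$ entries.*

*Proof.* Choose $t=\lceil a^{5/4}\rceil$ entries independently and uniformly among the $\ell$-subsets of $[a]$. For $j\in\{2,3\}$, a *$j$-cycle* consists of distinct vertices $x_1,\dots,x_j$ and $j$ entries in distinct positions, the $i$th of which contains $x_i$ and $x_{i+1}$ (indices modulo $j$).

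A given pair of vertices lies in a given entry with probability $O(a^{-2})$. The expected number of $j$-cycles is therefore $O(a^jt^ja^{-2j})=O(a^{3/4})$. So with probability $1-o(1)$ there are at most $a$ cycles in total.

The number of entries inside a fixed set of at least $u$ vertices is binomial, with mean at least $(1-o(1))t(u/a)^\ell=(1-o(1))a^{9/8}$. By Chernoff's bound, it is less than $a^{9/8}/2$ with probability $e^{-\Omega(a^{9/8})}=o(2^{-a})$.

Hence some list has at most $a$ cycles and at least $a^{9/8}/2$ entries in every such set. Delete one entry from each cycle. Then (i) and (iii) hold.

For (ii), suppose that $Q$ is a clique on $\ell+1$ vertices. Take distinct $x,y\in Q$, an entry $K$ containing them, and $z\in Q\setminus K$. Choose an entry containing $\{y,z\}$ and one containing $\{z,x\}$. Together with $K$, they give a 2-cycle if they coincide and a 3-cycle otherwise, a contradiction. ∎

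Put
$$
R=L^{1-1/(9\ell)},\qquad a=\lceil(L+2R)/p\rceil,
$$
and take $\mathcal K$ and $u$ from Lemma 5. Note that $L^{8/9}\le R=o(L)$ and $u\log a=o(R)$.

Before exposing $G$, fix disjoint sets $A_1,A_2,A_3\subseteq[n]$ and a graph $\Gamma$ on $A=A_1\cup A_2\cup A_3$ as follows.

- $A_1$ has $a$ vertices and carries the graph of Lemma 5(ii).
- $A_2$ is an array with $\lceil L^2\rceil$ rows and $\ell$ columns. Each row is a clique.
- $A_3$ is a union of disjoint $\ell$-cliques, $\lceil\sqrt L\rceil$ of them for each column of $A_2$. Each of these cliques is completely joined to its column.

There are no other edges. No $A_i$ contains a clique on $\ell+1$ vertices, no edge leaves $A_1$, and each column is an independent set. Consequently:

$(\ast)$ *Every clique of $\Gamma$ with more than $\ell$ vertices has exactly $\ell+1$ vertices and meets both $A_2$ and $A_3$.*

### 3.2. The saturated hypergraph

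Let $B=[n]\setminus A$. An $(r-1)$-set $S\subseteq B$ is *good* if $S\cup\{w\}\in G$ for at least $L+R$ vertices $w\in A_1$, and *bad* otherwise.

Let $H$ consist of all edges $f\in G$ for which $f\cap A$ is a nonempty clique of $\Gamma$, except the edges $S\cup\{w\}$ with $S\subseteq B$ for which

- $S$ is good and $w\in A_2$, or
- $S$ is bad and $w\in A_3$.

**$H$ is $K_s^r$-free.** Suppose that $Q$ spans a copy. No edge of $H$ lies in $B$, so $|Q\cap B|\le r-1$ and $|Q\cap A|\ge\ell+1$. Any two vertices of $Q$ lie in a common edge of $H$, so $Q\cap A$ is a clique of $\Gamma$. By $(\ast)$, the set $S=Q\cap B$ has exactly $r-1$ vertices, and $Q$ meets both $A_2$ and $A_3$. Whether $S$ is good or bad, $Q$ contains an excluded edge, a contradiction.

Extend $H$ greedily, in a fixed order, to a maximal $K_s^r$-free subhypergraph $H'$ of $G$. Then $H'$ is saturated in $G$, and it remains to bound $|H'|$.

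### 3.3. The first-moment calculation

Say that an $\ell$-set $K$ *supports* an $r$-set $e$ disjoint from it if all $r$-subsets of $e\cup K$ other than $e$ belong to $G$. This has probability at least $\theta:=p^{\binom sr}$. For fixed $e$ and pairwise disjoint sets $K$, these events are independent.

Consider the following three situations.

1. $e\subseteq B$, and $K$ is an entry of $\mathcal K$.
2. $e\subseteq B$, all $(r-1)$-subsets of $e$ are bad, and $K$ is a row of $A_2$.
3. $e=S\cup\{w\}$ with $S$ good and $w\in A_2$, and $K$ is one of the $\ell$-cliques in $A_3$ joined to the column of $w$.

In each of them, if $K$ supports $e$, then all $r$-subsets of $e\cup K$ other than $e$ belong to $H$, by the definition of $H$. As $H'$ is $K_s^r$-free, this forces $e\notin H'$.

**Lemma 6.** *Let $e$ be an $r$-set.*

(a) *If $e=S\cup\{w\}$ with $S\subseteq B$ and $w\in A_2$, then $\mathbb P(e\in H')\le L^{-2}$.*

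(b) *If $e\subseteq B$, then $\mathbb P(e\in H')\le(2r+1)/n$.*

*Proof.* (a) Since $ap\ge L+2R$, Chernoff's bound shows that $S$ is bad with probability $e^{-\Omega(R^2/L)}$. By situation 3,
$$
\mathbb P(e\in H')\le e^{-\Omega(L^{7/9})}+(1-\theta)^{\sqrt L}\le L^{-2}.
$$

(b) By situation 2, the probability that $e\in H'$ and all its $(r-1)$-subsets are bad is at most $(1-\theta)^{L^2}\le1/n$. By situation 1, it now suffices to prove the following for each of the $r$ subsets $S\subseteq e$ of size $r-1$: given that $S$ is good, the probability that no entry of $\mathcal K$ supports $e$ is at most $2/n$.

Condition on the set $W=\{w\in A_1:S\cup\{w\}\in G\}$, where $|W|\ge L+R$. Let $U$ be the set of $w\in W$ such that $T\cup\{w\}\in G$ for every $(r-1)$-subset $T$ of $e$. There are $r-1$ such subsets besides $S$, so each $w\in W$ lies in $U$ independently with probability $q$.

There are at most $(a+1)^u$ subsets of $A_1$ with fewer than $u$ vertices. The set $U$ equals any given one of them with probability at most $(1-q)^{|W|-u}$. Since $u\log a=o(R)$,
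$$
\mathbb P(|U|<u\mid W)\le(a+1)^u(1-q)^{L+R-u}\le(1-q)^L=1/n .
$$

Now condition also on $U$, with $|U|\ge u$. So far we have conditioned only on $r$-sets with exactly one vertex in $A_1$. An entry $K\subseteq U$ supports $e$ as soon as $G$ contains all $r$-subsets of $e\cup K$ with at least two vertices in $K$. By Lemma 5(i), these families of $r$-sets are disjoint for different entries. Thus the entries inside $U$ support $e$ independently, each with probability at least $\theta$. By Lemma 5(iii), the probability that none does is at most
$$
(1-\theta)^{a^{9/8}/3}\le1/n,
$$
because $a=\Theta(\log n)$. ∎

We can now count the edges of $H'$. There are at most $aN$ sets $S\cup\{w\}$ with $S\subseteq B$, $|S|=r-1$ and $w\in A_1$. Since $ap\le L+2R+1$, Chernoff's bound shows that whp at most $(L+3R)N$ of them belong to $G$. Every other edge of $H'$ is of one of four types.

| Type of edge | Upper bound on the expected number in $H'$ |
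|---|---|
| contained in $B$ | $\binom nr(2r+1)/n=O(N)$ |
| $r-1$ vertices in $B$ and one in $A_2$ | $\lvert A_2\rvert NL^{-2}=O(N)$ |
| $r-1$ vertices in $B$ and one in $A_3$ | $\lvert A_3\rvert N=O(N\sqrt L)$ |
| at least two vertices in $A$ | $\lvert A\rvert^2n^{r-2}=o(N)$ |

The first two bounds use Lemma 6, and the last two count all $r$-sets of the given type. The sum is $o(RN)$, so by Markov's inequality $H'$ whp has at most $RN$ edges of these types. Therefore whp $|H'|\le(L+4R)N$, which is the upper bound in Theorem 3. ∎

## 4. Saturation: the lower bound

This argument is that of [11] and [5]. Put $m=L-5\log_{1/(1-q)}L$, so that $(1-q)^m=L^5/n$.

Let $S$ and $W$ be disjoint vertex sets with $|S|=r-1$. A vertex $v\notin S\cup W$ *escapes* $(S,W)$ if $S\cup\{v\}\in G$ and, for each $w\in W$, there is an $x\in S$ with $(S\setminus\{x\})\cup\{v,w\}\notin G$.

If $|W|\le m$, then each $v\notin S\cup W$ escapes independently with probability $p(1-q)^{|W|}\ge pL^5/n$. By Chernoff's bound, the probability that at most $2L^4$ vertices escape is $e^{-\Omega(L^5)}$. There are only $e^{O(L^2)}$ such pairs $(S,W)$. So whp the following holds:

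$(\ast\ast)$ *Whenever $|W|\le m$, more than $2L^4$ vertices escape $(S,W)$.*

Assume $(\ast\ast)$, and let $H$ be any saturated subhypergraph of $G$. We may suppose that $|H|\le NL$. Call an $(r-1)$-set *light* if it lies in at most $L^2$ edges of $H$. At most $r|H|/L^2\le rN/L$ of the $(r-1)$-sets are not light.

For a light set $S$, let $W_S$ be the set of vertices $w$ such that $S\cup\{w\}$ is an edge of $H$ whose only light $(r-1)$-subset is $S$. We bound the number of vertices $v$ that escape $(S,W_S)$.

At most $L^2$ of them satisfy $S\cup\{v\}\in H$. For any other escaping $v$, adding $S\cup\{v\}$ to $H$ creates a copy of $K_s^r$. Choose a vertex $w$ of this copy outside $S\cup\{v\}$. Then
$$
S\cup\{w\}\in H\qquad\text{and}\qquad(S\setminus\{x\})\cup\{v,w\}\in H\quad\text{for all }x\in S.
$$
Since $v$ escapes, $w\notin W_S$. Hence $S\cup\{w\}$ has a light $(r-1)$-subset $T_w\ne S$, which we choose depending only on $S$ and $w$. By the display, $T_w\cup\{v\}\in H$. There are at most $L^2$ choices for $w$, and then at most $L^2$ choices for $v$.

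Thus at most $L^2+L^4\le2L^4$ vertices escape $(S,W_S)$, and $(\ast\ast)$ gives $|W_S|>m$. The edges $S\cup\{w\}$ with $S$ light and $w\in W_S$ are all distinct, because each determines $S$. Therefore
$$
|H|\ge\Bigl(1-\frac rL\Bigr)Nm=N\bigl(L-O(\log L)\bigr).
$$
This completes the proof of Theorem 3, and hence of Theorem 1. ∎
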